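\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\csch}{csch}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ten}[1]{\langle #1\rangle}
\newcommand{\Creg}{C'_{\mathrm{reg}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Casimir Radial Parts via Two Projections}
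\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33C67, 33C80, 43A90}
\keywords{matrix-spherical function, symmetric pair, Cartan subset, radial part, pair of projections}

\begin{abstract}
We give a short proof of the formula of Schl\"osser and Isachenkov for the radial part of the quadratic Casimir element along a standard Cartan subset of a reductive symmetric pair $(G,H)$. If $P$ and $Q$ are the orthogonal projections onto $\fh$ and $\Ad(x)\fh$, the formula is the expansion of $(P-Q)^2$, divided by $(P-Q)^2$. Roots are needed only to read off eigenvalues at the end. In its root-free form the result holds for every standard Cartan subset, without the technical condition of the original theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(G,H)$ be a symmetric pair of reductive Lie groups and $W$ an $H$-bimodule. Matrix-spherical functions are the smooth maps $f\colon G\to W$ with
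\[
    f(hgh')=h\cdot f(g)\cdot h'\qquad(g\in G,\ h,h'\in H).
\]
When $H$ is a maximal compact subgroup, they are determined by their values on a single Abelian subgroup. The Casimir element acts there by Harish-Chandra's radial part, a matrix-valued operator of Calogero--Sutherland type \cite{warner,CM,SR}.

Non-compact $H$ arise, for instance, in the theory of conformal blocks \cite{BS}. The Abelian subgroup must then be replaced by Matsuki's standard Cartan subsets $C'=\exp(\fc')t$ \cite{matsuki}. Schl\"osser and Isachenkov constructed radial parts along these subsets and computed that of the quadratic Casimir element, under a technical condition on $\Ad(t)$ \cite[Theorem~4.22]{SI}. Their applications rest on this theorem, and our purpose is to give a simpler proof of it.

We know of two methods for obtaining formulas of this kind. The algebraic one is used in \cite[\S9.1.2]{warner}, \cite{CM,BS} and \cite{SI}. It solves a linear system to express each root vector through elements of $\fh$ and $\Ad(x)\fh$, substitutes the solutions into the Casimir element, and reorders the products with a commutator formula. In \cite{SI} this is done twice, for left- and for right-invariant operators. The geometric method, developed for polar actions of compact groups in \cite{FP}, splits a Laplace--Beltrami operator into radial and orbital parts. It then requires the volumes of the orbits and the inverse of an inertia operator.

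We use instead the orthogonal projections $P$ and $Q$ onto $\fh$ and $\Ad(x)\fh$, and the identity
\begin{equation}\label{eq:square}
    (P-Q)^2=P+Q-2PQ+[P,Q].
\end{equation}
The left-hand side commutes with $P$ and $Q$, so we can divide by it away from its kernel. This splits the identity map of $\fg$, that is, the Casimir tensor, into terms that are already correctly ordered. The first three terms on the right give the left, right and mixed parts of the potential. The commutator gives the first-order term, and the kernel gives the flat Laplacian and the Casimir element of the centraliser. There is no linear system to solve and no bracket of root vectors to compute, and one calculation serves both the left and the right action. The technical condition enters only when the answer is translated into roots.

Several ingredients are borrowed. Attaching the pair of involutions $\sigma$ and $\Ad(x)\sigma\Ad(x)^{-1}$ to a point $x$ is the basis of \cite{matsuki}. The commutation property of $(P-Q)^2$ is classical in the theory of two projections; see e.g.\ \cite{ASS}. Its inverse plays a role analogous to the inverse inertia operator of \cite{FP}. For split groups, a decomposition of the Casimir element into a $\coth$-term and a dynamical $r$-matrix term, written in root vectors, is used in \cite{SR}. Our construction of the radial part maps is the usual Poincar\'e--Birkhoff--Witt argument of \cite{CM,SI}, included for completeness. What we have not found in the literature is the derivation from \eqref{eq:square}. No result of \cite{SI} is used in our proofs.

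Section~\ref{sec:msf} sets up the differential operators, and Section~\ref{sec:cartan} contains the structure theory we need. In Section~\ref{sec:radial} we define the radial part maps, prove the key identity (Proposition~\ref{prop:key}) and deduce the theorem of Schl\"osser and Isachenkov (Theorem~\ref{thm:main}). Section~\ref{sec:outlook} comments on the scope of the argument.

Our notation follows \cite{SI}, so that the statements can be compared directly. Enveloping and symmetric algebras are complex. From Lemma~\ref{lem:kernel} onwards we complexify all subspaces of $\fg$ without changing their names. Orthogonality and adjoints refer to the complex bilinear extension of the invariant form $B$.

\section{Matrix-Spherical Functions}\label{sec:msf}

Throughout, $(G,K,\theta,B)$ is a reductive Lie group in the sense of \cite[\S VII.2]{knapp}, with Cartan decomposition $\fg=\fk\oplus\fp$. We fix an involution $\sigma$ of $G$ that commutes with $\theta$ and preserves $B$, and a subgroup $(G^\sigma)_0\le H\le G^\sigma$. Superscripts $\pm\sigma$ denote eigenspaces, so that $\fh=\fg^\sigma$.

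For a finite-dimensional smooth $H$-bimodule $W$, let $E^W(G,H)$ be the space of matrix-spherical functions $G\to W$. The algebra $U(\fg)$ acts on $C^\infty(G,W)$ from the right and from the left by
\begin{align*}
    (f\cdot X_1\cdots X_r)(g)&=\partial_{s_1}\cdots\partial_{s_r}\big|_{s=0}\,f(e^{s_1X_1}\cdots e^{s_rX_r}g),\\
    (X_1\cdots X_r\cdot f)(g)&=\partial_{s_1}\cdots\partial_{s_r}\big|_{s=0}\,f(ge^{s_1X_1}\cdots e^{s_rX_r}).
\end{align*}
In particular, $(q\cdot f)(g)=(f\cdot\Ad(g)q)(g)$ for $q\in U(\fg)$.

\begin{lemma}\label{lem:pull}
For $f\in E^W(G,H)$, $u,v\in U(\fh)$, $p\in U(\fg)$ and $g\in G$,
\[
    \bigl(f\cdot u\,p\,\Ad(g)(v)\bigr)(g)=u\cdot(f\cdot p)(g)\cdot v.
\]
\end{lemma}
\begin{proof}
Differentiate $f\bigl(h\,y\,(gh'g^{-1})\,g\bigr)=h\cdot f(yg)\cdot h'$ with respect to $h,h'\in H$ and $y\in G$ at the identity.
\end{proof}

\section{Matsuki's Cartan Subsets}\label{sec:cartan}

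Let $\mathfrak t\subseteq\fk^{-\sigma}$ be a maximal commutative subspace. Choose $\mathfrak a\subseteq\fp^{-\sigma}$ such that $\fc=\mathfrak t\oplus\mathfrak a$ is maximal commutative in $\fg^{-\sigma}$.

\begin{definition}
A \emph{standard Cartan subset} is a coset $C'=\exp(\fc')t$, where $t\in\exp(\mathfrak t)$ and $\fc'=\mathfrak t'\oplus\mathfrak a'$ is a commutative subspace of $\fg^{-\sigma}\cap\Ad(t)\fg^{-\sigma}$ with
\[
    \mathfrak t'\subseteq\mathfrak t,\qquad \mathfrak a\subseteq\mathfrak a'\subseteq\fp,\qquad \dim\fc'=\dim\fc.
\]
We write $\Creg$ for the set of $x\in C'$ such that $\fg^{-\sigma}\cap\Ad(x)\fg^{-\sigma}$ is commutative.
\end{definition}

The regular semisimple set $G_{\mathrm{rs}}$ of \cite{matsuki,SI} is defined by this commutativity condition together with a semisimplicity condition. Everything we prove on $\Creg$ therefore holds on $C'\cap G_{\mathrm{rs}}$. If $HG_0H=G$, the $H$-double cosets meeting the sets $C'\cap G_{\mathrm{rs}}$ fill a dense subset of $G$ \cite[Theorem~3]{matsuki}. This motivates the study of radial parts along $C'$, but it is not needed below.

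Fix a standard Cartan subset $C'$. Since $\fc'$ is $\theta$-stable and commutative, $\ad(\fc')$ consists of commuting normal operators for the inner product $-B(\cdot,\theta\,\cdot)$. Hence
\[
    \fg_\CC=\fg_0\oplus\bigoplus_{\alpha\in\Sigma}\fg_\alpha,
\]
where $\Sigma$ is the set of non-zero weights of $\fc'$. We have $\sigma\fg_\alpha=\fg_{-\alpha}$. The form $B$ pairs $\fg_\alpha$ non-degenerately with $\fg_{-\alpha}$ and trivially with the other weight spaces. We put $n_\alpha=\dim\fg_\alpha$ and $\fm'=Z_\fh(\fc')$.

We also recall a standard fact about the rank: \emph{a $\theta$-stable commutative subspace of $\fg^{-\sigma}$ of dimension $\dim\fc$ is maximal commutative.} Indeed, the dual real form of $\fg_\CC$ has the Cartan decomposition $(\fk^\sigma\oplus i\fp^\sigma)\oplus(i\fk^{-\sigma}\oplus\fp^{-\sigma})$. Multiplying $\fk$-components by $i$ moves our subspace and $\fc$ into the second summand. It does not change their complexifications, so it does not affect maximality. All maximal commutative subspaces of that summand have the same dimension, by \cite[Theorem~6.51]{knapp} applied to the derived algebra.

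\begin{lemma}\label{lem:kernel}
Let $x\in\Creg$ and $\tau=\Ad(x)\sigma\Ad(x)^{-1}$. Then
\[
    \fg^{-\sigma}\cap\fg^{-\tau}=\fc',\qquad \fg^\sigma\cap\fg^\tau=\fm',\qquad \ker(\sigma-\tau)=\fc'\oplus\fm'=\fg_0.
\]
\end{lemma}
\begin{proof}
The rank fact applies to $\fc'$ and to $\Ad(x^{-1})\fc'=\Ad(t^{-1})\fc'$. So $\fc'$ is maximal commutative in both $\fg^{-\sigma}$ and $\fg^{-\tau}$, and the first equality follows.

On $\fg_0$, both $\sigma$ and $\tau$ are thus orthogonal involutions with $(-1)$-eigenspace $\fc'$, so they agree there. Hence $\fg_0=\fc'\oplus\fm'$ and $\fm'\subseteq\fg^\sigma\cap\fg^\tau$. Conversely, let $Y\in\fg^\sigma\cap\fg^\tau$ and $Z\in\fc'$. Then $[Z,Y]\in\fg^{-\sigma}\cap\fg^{-\tau}=\fc'$, so $\ad(Z)^2Y=0$. As $\ad(Z)$ is semisimple, $[Z,Y]=0$.

Finally, if $\sigma Y=\tau Y$, then $Y+\sigma Y\in\fm'$ and $Y-\sigma Y\in\fc'$.
\end{proof}

The set $\Creg$ is open in $C'$, since it is the set on which $\fg^{-\sigma}\cap\Ad(x)\fg^{-\sigma}\supseteq\fc'$ has the least possible dimension $\dim\fc'$.

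\section{Radial Parts}\label{sec:radial}

\subsection{The Radial Part Maps}

For $Y\in\fm'$ put $Y'=\Ad(t^{-1})Y$. This equals $\Ad(x^{-1})Y$ for all $x\in C'$, so it lies in $\fh$ by Lemma~\ref{lem:kernel}. Let
\[
    \mathcal D=S(\fc')\otimes\bigl(U(\fh)\otimes_{U(\fm')}U(\fh)\bigr),
    \qquad\text{where}\quad uY\otimes v=u\otimes Y'v.
\]

\begin{lemma}\label{lem:pbw}
For $x\in\Creg$, the map
\[
    \Gamma_x\colon\mathcal D\to U(\fg),\qquad p\otimes u\otimes v\mapsto u\,p\,\Ad(x)(v)
\]
is a linear isomorphism. On elements of bounded degree, its inverse depends smoothly on $x$.
\end{lemma}
\begin{proof}
The map is well defined because $\fm'$ commutes with $\fc'$. By Lemma~\ref{lem:kernel}, the subspaces $\fh$ and $\Ad(x)\fh$ meet in $\fm'$, and their sum is the orthogonal complement of the non-degenerate subspace $\fc'$. If $\mathfrak r$ is a complement of $\Ad(t^{-1})\fm'$ in $\fh$, we therefore have $\fg=\fh\oplus\fc'\oplus\Ad(x)\mathfrak r$.

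Let $p,u,v$ run through the ordered monomials in bases of $\fc',\fh,\mathfrak r$. By the Poincar\'e--Birkhoff--Witt theorem, the elements $p\otimes u\otimes v$ form a basis of $\mathcal D$, and their images form a basis of $U(\fg)$ with the same degrees. In bounded degree, $\Gamma_x$ is thus an invertible matrix that depends smoothly on $x$.
\end{proof}

\begin{definition}
The \emph{radial part maps} $\Pi,\widetilde\Pi\colon U(\fg)\to C^\infty(\Creg)\otimes\mathcal D$ are
\[
    \widetilde\Pi(q)(x)=\Gamma_x^{-1}(q),\qquad \Pi(q)(x)=\Gamma_x^{-1}(\Ad(x)q).
\]
\end{definition}

These are the maps of \cite[Corollary~4.12]{SI}. The next corollary recovers their analytic meaning \cite[Theorem~4.13]{SI}; the Casimir formula does not depend on it. Put
\[
    W^{\fm'}=\{w\in W\mid Y\cdot w=w\cdot Y'\text{ for all }Y\in\fm'\}.
\]
Let $p\otimes u\otimes v\in\mathcal D$ act on smooth $W^{\fm'}$-valued functions on $C'$ by $\psi\mapsto u\cdot(\partial_p\psi)\cdot v$, where $\partial_Z\psi(x)=\partial_s|_{s=0}\,\psi(e^{sZ}x)$ for real $Z\in\fc'$.

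\begin{corollary}
If $f\in E^W(G,H)$, then $f|_{C'}$ takes values in $W^{\fm'}$. For $q\in U(\fg)$ we have, on $\Creg$,
\[
    f\cdot q=\widetilde\Pi(q)(f|_{C'}),\qquad q\cdot f=\Pi(q)(f|_{C'}).
\]
If $q$ commutes with $\fm'$, the coefficients of $\widetilde\Pi(q)$ preserve $W^{\fm'}$. So do those of $\Pi(q)$, provided that $\Ad(t)\fc'=\fc'$.
\end{corollary}
\begin{proof}
The first claim follows from $e^{sY}x=xe^{sY'}$, and the second from Lemma~\ref{lem:pull}. For the third, apply the injectivity of $\Gamma_x$ to
\[
    [Y,\Gamma_x(p\otimes u\otimes v)]=\Gamma_x(p\otimes Yu\otimes v-p\otimes u\otimes vY')\qquad(Y\in\fm').
\]
If $\Ad(t)\fc'=\fc'$, then $\Ad(x)$ preserves $\fm'=\fg_0\cap(\fc')^\perp$, so the same argument applies to $\Ad(x)q$.
\end{proof}

\subsection{Two Projections}

Identify $\fg\otimes\fg$ with $\End(\fg)$ by sending $Y\otimes Z$ to $B(Z,\cdot)Y$, and write $\ten F$ for the tensor of an endomorphism $F$. Thus $\ten F=\sum_jFe_j\otimes e^j$ for any dual bases $(e_j),(e^j)$. Exchanging the two factors gives $\ten{F^*}$, and
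\begin{equation}\label{eq:tensor}
    (F_1\otimes F_2)\ten F=\ten{F_1FF_2^*}.
\end{equation}
Let $m$ denote multiplication in $U(\fg)$. For a non-degenerate subspace $\mathfrak v$ with orthogonal projection $\pi_{\mathfrak v}$, put $\Omega_{\mathfrak v}=m\ten{\pi_{\mathfrak v}}$. The quadratic Casimir element is $\Omega_\fg=m\ten1$.

\begin{proposition}\label{prop:key}
Let $\sigma,\tau$ be any two orthogonal involutive automorphisms of $\fg$, and put $P=\frac12(1+\sigma)$ and $Q=\frac12(1+\tau)$. Suppose that $\fz=\ker(P-Q)$ is non-degenerate. Let $N$ be $0$ on $\fz$ and $(P-Q)^{-2}$ on $\fz^\perp$, and let $J=N[P,Q]$. Then
\begin{equation}\label{eq:key}
    \Omega_\fg=\Omega_\fz+\rho+m\bigl((P\otimes P+Q\otimes Q-2P\otimes Q)\ten N\bigr),
\end{equation}
where $\rho\in\fg^{-\sigma}\cap\fg^{-\tau}$ is given by $B(\rho,Z)=\frac12\tr(\ad(Z)J)$ for $Z\in\fg$.
\end{proposition}
\begin{proof}
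The operator $P-Q$ is self-adjoint, hence invertible on $\fz^\perp$, so $N$ is defined and self-adjoint. We have $P(P-Q)^2=P-PQP=(P-Q)^2P$, and likewise for $Q$. So $N$ commutes with $P$ and $Q$, and \eqref{eq:square} gives
\[
    1=\pi_\fz+N(P-Q)^2=\pi_\fz+PNP+QNQ-2PNQ+J.
\]
Applying $m\ten{\,\cdot\,}$ and \eqref{eq:tensor} yields \eqref{eq:key} with $\rho=m\ten J$.

Since $J^*=-J$, we have $\rho=\frac12\sum_j[Je_j,e^j]\in\fg$, and the invariance of $B$ gives the trace formula. Both $\sigma$ and $\tau$ anticommute with $[P,Q]=\frac14[\sigma,\tau]$, hence with $J$. So both send $\rho$ to $-\rho$.
\end{proof}

\subsection{The Quadratic Casimir Element}

Let $x\in\Creg$ and $\tau=\Ad(x)\sigma\Ad(x)^{-1}$. By Lemma~\ref{lem:kernel}, Proposition~\ref{prop:key} applies, with $\fz=\fg_0=\fc'\oplus\fm'$ and $\rho\in\fc'$. Put $P_x=P\Ad(x^{-1})\colon\fg\to\fh$, so that $Q=\Ad(x)P_x$. We regard $\Omega_{\fm'}$ as an element of the first factor $U(\fh)$ of $\mathcal D$.

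\begin{corollary}\label{cor:free}
For every standard Cartan subset $C'$ and every $x\in\Creg$,
\begin{align*}
    \Pi(\Omega_\fg)(x)=\widetilde\Pi(\Omega_\fg)(x)
    &=\Omega_{\fc'}+\rho+\Omega_{\fm'}+m\bigl((P\otimes P)\ten N\bigr)\otimes1\\
    &\quad+1\otimes m\bigl((P_x\otimes P_x)\ten N\bigr)-2(P\otimes P_x)\ten N.
\end{align*}
\end{corollary}
\begin{proof}
The first equality holds because $\Ad(x)\Omega_\fg=\Omega_\fg$. The map $\Gamma_x$ sends the right-hand side to \eqref{eq:key}.
\end{proof}

To write this in terms of roots, we now impose the condition of \cite[\S4.2]{SI}:
\begin{itemize}
\item[($*$)] We have $\Ad(t)\fc'=\fc'$. Moreover, there are scalars $\epsilon_\alpha\in\CC^\times$ and an orthogonal linear involution $\phi$ of $\fg$, commuting with $\sigma$, such that $\Ad(t)=\epsilon_\alpha\phi$ on $\fg_\alpha$ for all $\alpha\in\Sigma$.
\end{itemize}
Define the root $t\alpha$ by $\phi\fg_\alpha=\Ad(t)\fg_\alpha=\fg_{t\alpha}$. For $x=\exp(X)t$ put $x^\alpha=\epsilon_\alpha e^{\alpha(X)}$ and
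\[
    \coth_\alpha=\frac{x^\alpha+x^{-\alpha}}{x^\alpha-x^{-\alpha}},\qquad
    \csch_\alpha=\frac{2}{x^\alpha-x^{-\alpha}},\qquad
    \csch^2_{\alpha/2}=\frac{4}{x^\alpha+x^{-\alpha}-2}.
\]
The proof below shows that these functions are well defined on $\Creg$. Let $C_\alpha\in\fc'$ be dual to $\alpha$ under $B$. Choose a basis $(E_{\alpha,i})_i$ of $\fg_\alpha$ that is orthonormal for the symmetric form $B_\sigma=-B(\cdot,\sigma\,\cdot)$, and set
\[
    L_{\alpha,i}=E_{\alpha,i}+\sigma E_{\alpha,i},\qquad
    A_\alpha=\sum_iL_{\alpha,i}\otimes L_{\alpha,i}\in\fh\otimes\fh.
\]
The tensor $\sum_iE_{\alpha,i}\otimes E_{\alpha,i}$ is independent of the orthonormal basis, hence so is $A_\alpha$. As $\sigma$ and $\phi$ preserve $B_\sigma$, it follows that $A_{-\alpha}=A_\alpha$ and $(\phi\otimes\phi)A_\alpha=A_{t\alpha}$.

\begin{theorem}[{\cite[Theorem~4.22]{SI}}]\label{thm:main}
If $C'$ satisfies $(*)$, then on $\Creg$
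\begin{align*}
    \Pi(\Omega_\fg)=\widetilde\Pi(\Omega_\fg)
    &=\Omega_{\fc'}+\sum_{\alpha\in\Sigma}\frac{n_\alpha}{2}\coth_\alpha C_\alpha+\Omega_{\fm'}\\
    &\quad+\sum_{\alpha\in\Sigma}\frac{\csch_\alpha^2}{4}
    \bigl(m(A_\alpha)\otimes1+1\otimes m(A_{t\alpha})+2(1\otimes\phi)A_\alpha\bigr)\\
    &\quad-\sum_{\alpha\in\Sigma}\frac{\csch^2_{\alpha/2}}{4}(1\otimes\phi)A_\alpha.
\end{align*}
\end{theorem}
\begin{proof}
We evaluate the terms of Corollary~\ref{cor:free}. Since $\sigma(t)=t^{-1}$, we have $\Ad(t^{-1})=\sigma\Ad(t)\sigma=\epsilon_{-\alpha}\phi$ on $\fg_\alpha$, and so
\begin{equation}\label{eq:Adx}
    \Ad(x^{-1})=x^{-\alpha}\phi\quad\text{on }\fg_\alpha.
\end{equation}
In particular, $x^{\alpha}$ depends only on $x$. Also $x^\alpha x^{-\alpha}=1$, because $\Ad(x^{-1})$ and $\phi$ are both orthogonal. Using \eqref{eq:Adx} for $\alpha$ and $-\alpha$, we get $\tau=(x^{-\alpha})^2\sigma$ on $\fg_\alpha$. Hence, on $\fg_\alpha$,
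\begin{align*}
    (P-Q)^2&=\tfrac14(2-\sigma\tau-\tau\sigma)=-\tfrac14(x^\alpha-x^{-\alpha})^2,\\
    [P,Q]&=\tfrac14(\sigma\tau-\tau\sigma)=-\tfrac14(x^\alpha-x^{-\alpha})(x^\alpha+x^{-\alpha}).
\end{align*}
The first scalar is non-zero, since $\fg_\alpha\subseteq\fz^\perp$. Thus $N=-\csch_\alpha^2$ and $J=\coth_\alpha$ on $\fg_\alpha$, while both vanish on $\fg_0$. The trace formula for $\rho$, and the fact that $(-\sigma E_{\alpha,i})_i$ is the basis dual to $(E_{\alpha,i})_i$, now give
\[
    \rho=\sum_{\alpha\in\Sigma}\frac{n_\alpha}{2}\coth_\alpha C_\alpha,\qquad
    \ten N=\sum_{\alpha\in\Sigma}\csch_\alpha^2\sum_iE_{\alpha,i}\otimes\sigma E_{\alpha,i}.
\]

The map $P$ sends both $E_{\alpha,i}$ and $\sigma E_{\alpha,i}$ to $\frac12L_{\alpha,i}$. By \eqref{eq:Adx}, the map $P_x$ sends them to $\frac12x^{-\alpha}\phi L_{\alpha,i}$ and $\frac12x^{\alpha}\phi L_{\alpha,i}$, respectively. The last three terms of Corollary~\ref{cor:free} therefore add up to
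\[
    \sum_{\alpha\in\Sigma}\frac{\csch_\alpha^2}{4}
    \bigl(m(A_\alpha)\otimes1+1\otimes m(A_{t\alpha})-2x^\alpha(1\otimes\phi)A_\alpha\bigr).
\]
As $A_{-\alpha}=A_\alpha$, we may replace $2x^\alpha$ by $x^\alpha+x^{-\alpha}$. The theorem follows from $(x^\alpha+x^{-\alpha})\csch_\alpha^2=\csch^2_{\alpha/2}-2\csch_\alpha^2$.
\end{proof}

\section{Conclusion and Outlook}\label{sec:outlook}

We have obtained the radial part of the quadratic Casimir element from one identity between two projections. Its hyperbolic coefficients are the eigenvalues of the operators $N$ and $J$. Corollary~\ref{cor:free} shows that condition $(*)$ need not be checked in order to compute it.

Proposition~\ref{prop:key} also covers two situations that lie outside Theorem~\ref{thm:main}. Its hypothesis holds whenever $\tau\sigma$ is semisimple, because $\fz$ is the fixed space of this orthogonal map.
\begin{itemize}
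\item It applies at semisimple points $x$ that are not regular. The space $\fg^{-\sigma}\cap\fg^{-\tau}$ then takes the place of $\fc'$ and is no longer commutative. Lemma~\ref{lem:pull} still turns \eqref{eq:key} into a formula for $(f\cdot\Omega_\fg)(x)$.
\item It applies to $\tau=\Ad(x)\sigma'\Ad(x)^{-1}$ for a second involution $\sigma'$ preserving $B$, which need not commute with $\sigma$. This is the setting proposed in \cite{SI} for conformal defects of unequal dimension. We have not worked out the Cartan subsets for that application.
\end{itemize}
The argument is specific to the quadratic Casimir element. We do not know whether central elements of higher degree admit a similarly short treatment.

\end{document}
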